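\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\Sym}{{\mathfrak{S}}}
\newcommand{\fC}{{\mathfrak{C}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{what}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Left cells in type $B_n$ and Jucys--Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Iancu have proved that, for the asymptotic choice of
parameters, the left cells in type $B_n$ are the fibres of a generalized
Robinson--Schensted map. We give a short proof of their theorem. The left
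ideals which separate the cells are written down explicitly, using products
of Jucys--Murphy elements, and no study of Kazhdan--Lusztig polynomials in
type $B_n$ is needed. The same argument shows that the left cell
representations are irreducible and gives their characters.
\end{abstract}

\maketitle

\section{Introduction}

Two permutations lie in the same Kazhdan--Lusztig left cell of $\Sym_n$
exactly when they have the same Robinson--Schensted recording tableau
\cite{KL}. Lusztig \cite{Lu83} extended the notion of cell to Hecke algebras
with unequal parameters. For the Coxeter group $W_n$ of type $B_n$ there are
two parameters, $v$ for the generators of $\Sym_n$ and $V$ for the remaining
generator $t$. In the {\em asymptotic case}, where $V$ is much larger than
$v$, Bonnaf\'e and Iancu \cite[Theorem~7.7]{BI} showed that the left cells
are classified by recording bitableaux.

Their proof rests on two theorems about polynomials. The first says that
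the Kazhdan--Lusztig polynomials do not involve $V$; it is proved by an
induction on quadruples, using the inversion formula and bigrassmannian
elements. The second is a vanishing theorem for the polynomials
$M^t_{y,w}$. These are combined with isomorphisms of Bruhat intervals,
Geck's theorem on the induction of cells \cite{Ge03}, Knuth relations for
$W_n$ and a count of involutions. The later treatments of the asymptotic
case that we know of, such as \cite{Bo}, \cite{Ge06}, \cite{GI} and
\cite{Ho}, build on these results.

The proof given here uses none of them. It starts from the products
\[ u_l=(T_{t_1}+V^{-1})\cdots(T_{t_l}+V^{-1}), \]
where $t_i$ is the $i$-th sign change. Three elementary properties of $u_l$
show that certain explicit submodules of the Hecke algebra are left ideals
and are stable under the bar involution. A triangularity argument then shows
that they are spanned by Kazhdan--Lusztig basis elements. Finally, at
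$v=V=1$ their successive quotients are the usual irreducible representations
of $W_n$, so they cannot be split into smaller cells. Apart from the
definition of cells, the only result of Kazhdan--Lusztig theory that we
quote is the theorem for symmetric groups, which is also used in \cite{BI}.

Several ingredients come from earlier work. The elements $u_l$ and the
ideals they generate go back to Dipper, James and Murphy \cite{DJ},
\cite{DJM} (see also \cite{AK}). The triangularity argument is a form of
the method of Geck \cite{Ge03}, as extended by Guilhot \cite{Gu}. The
closest work is that of Bonnaf\'e \cite[\S\S2--3]{Bo}. He expressed a
Kazhdan--Lusztig basis element in terms of $u_l$, and he introduced the basis
$(G_w)$ used below in order to find the two-sided cells. His arguments,
however, depend on the two polynomial theorems of \cite{BI} and on the
description of the left cells. What is new here is that, if one defines the
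basis through $u_l$, its required properties can be checked directly, and
the description of the left cells follows from them.

Sections \ref{setup} and \ref{rs} contain the combinatorics, which is that of
\cite{BI}; we include the proofs. In \S\ref{kl} we recall the
Kazhdan--Lusztig basis and prove the triangularity argument. The left ideals
are constructed in \S\ref{asym}. In \S\ref{main} we deduce the theorem
(Theorem~\ref{mainthm}) and determine the cell representations
(Proposition~\ref{chars}). As a complement, we show that the proof also
works whenever $V>v^{n-1}$, the range found in \cite[\S5]{Bo}.

\section{The set-up}\label{setup}

\begin{what}{\bf Signed permutations.}
Let $W_n$ be the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ such
that $w(-i)=-w(i)$. We call $w(1),\dots,w(n)$ the {\em word} of $w$. Let
$t_i=(i,-i)$ and $s_i=(i,i+1)(-i,-i-1)$. The Coxeter generators are $t=t_1$
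and $s_1,\dots,s_{n-1}$, and the $s_i$ generate $\Sym_n$. The length
function is given by \cite[\S8.1]{BB}
\begin{equation}\label{length}
\ell(w)=\#\{1\leq i<j\leq n\mid w(i)>w(j)\}
+\sum_{1\leq i\leq n,\ w(i)<0}|w(i)|.
\end{equation}
Let $\ell_t(w)$ be the number of negative letters in the word of $w$. It is
also the number of factors $t$ in any reduced expression of $w$, and it is
constant on $\Sym_nw\Sym_n$. For $J\subseteq\{1,\dots,n\}$, put
$t_J=\prod_{i\in J}t_i$. By \eqref{length},
\begin{equation}\label{tJ}
\ell(t_J)=\sum_{i\in J}(2i-1)=\sum_{i\in J}\ell(t_i).
\end{equation}
\end{what}

\begin{what}{\bf A normal form.}
Let $0\leq l\leq n$, and let $\Sym_{l,n-l}\cong\Sym_l\times\Sym_{n-l}$ be the
stabilizer of $\{1,\dots,l\}$ in $\Sym_n$. Its minimal left coset
representatives form the set $Y_{l,n-l}$ of permutations which are increasing
on $\{1,\dots,l\}$ and on $\{l+1,\dots,n\}$. Let $\sigma_l$ be the longest
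element of $\Sym_l$, and let $a_l$ be the element with word
$-l,\dots,-1,l+1,\dots,n$. Then
\begin{equation}\label{wl}
t_1\cdots t_l=a_l\sigma_l,\qquad
\ell(t_1\cdots t_l)=\ell(a_l)+\ell(\sigma_l).
\end{equation}
\end{what}

\begin{lem}\label{normal}
The map $(a,\sigma,b)\mapsto aa_l\sigma b^{-1}$ is a bijection from
$Y_{l,n-l}\times\Sym_{l,n-l}\times Y_{l,n-l}$ onto
$\{w\in W_n\mid\ell_t(w)=l\}$, and the lengths of the four factors add up.
\end{lem}

\begin{proof}
Sorting the word of $w$ gives a unique factorization $w=dx$ in which
$x\in\Sym_n$ and the word of $d$ is increasing. By \eqref{length},
$\ell(w)=\ell(d)+\ell(x)$. The increasing words with $l$ negative letters are
the words $-a(l),\dots,-a(1),a(l+1),\dots,a(n)$ of the elements $aa_l$, for
$a\in Y_{l,n-l}$, and $\ell(aa_l)=a(1)+\dots+a(l)=\ell(a)+\ell(a_l)$. It
remains to write $x=\sigma b^{-1}$, the coset decomposition with respect to
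$\Sym_{l,n-l}$.
\end{proof}

We write $w=a_wa_l\sigma_wb_w^{-1}$ for this factorization.

\section{Recording bitableaux}\label{rs}

\begin{what}{\bf Definitions.}
The recording tableau of $\sigma\in\Sym_n$ under row insertion is denoted by
$Q(\sigma)$. Recall that reversing the order of the alphabet transposes the
recording tableau of a word with distinct letters \cite[\S5.1.4]{Kn}. If
$\sigma\in\Sym_{l,n-l}$, let $Q'(\sigma)$ and $Q''(\sigma)$ be the recording
tableaux of $\sigma(1),\dots,\sigma(l)$ and of $\sigma(l+1),\dots,\sigma(n)$,
filled with $1,\dots,l$ and $l+1,\dots,n$ respectively. The letters of the
second word never bump those of the first, so each row of $Q(\sigma)$ is the
row of $Q'(\sigma)$ followed by the row of $Q''(\sigma)$. Thus, for fixed
$l$, the tableau $Q(\sigma)$ and the pair $(Q'(\sigma),Q''(\sigma))$
determine each other.

Now let $w\in W_n$. Row-insert the positive letters of its word from left to
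right, and label the box created by $w(i)$ with $i$. This gives a tableau
$B_n^+(w)$. The absolute values of the negative letters give $B_n^-(w)$ in
the same way. The {\em recording bitableau} of $w$ is
$B_n(w)=(B_n^+(w),B_n^-(w))$, and the fibres of $B_n$ are the generalized
Robinson--Schensted cells of \cite[\S3]{BI}.
\end{what}

\begin{prop}\label{comb}
The tableaux $B_n^+(w)$ and $B_n^-(w)$ are obtained by applying $b_w$ to the
entries of $Q''(\sigma_w)$ and of the transpose of $Q'(\sigma_w)$,
respectively. Hence $B_n(x)=B_n(y)$ if and only if $\ell_t(x)=\ell_t(y)$,
$b_x=b_y$ and $Q(\sigma_x)=Q(\sigma_y)$.
\end{prop}

\begin{proof}
We have $w(b_w(i))=a_wa_l(\sigma_w(i))$, and the word of $a_wa_l$ is
increasing, with $l$ negative letters. So the negative letters of $w$ are in
positions $b_w(1)<\dots<b_w(l)$, and they are in the same relative order as
$\sigma_w(1),\dots,\sigma_w(l)$. Taking absolute values reverses this order.
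The positive letters are in positions $b_w(l+1)<\dots<b_w(n)$, in the same
relative order as $\sigma_w(l+1),\dots,\sigma_w(n)$. This proves the first
assertion. The second follows, since the set of entries of $B_n^-(w)$
determines $l$ and $b_w$.
\end{proof}

\section{The Kazhdan--Lusztig basis}\label{kl}

\begin{what}{\bf The Hecke algebra.}
Let $\Gamma$ be a totally ordered abelian group, written multiplicatively,
and let $v,V\in\Gamma$ be greater than $1$. Put $A=\Z[\Gamma]$, and let $A_<$
be the $\Z$-span of the elements of $\Gamma$ which are less than $1$. The
Hecke algebra $\cH_n$ has an $A$-basis $(T_w)_{w\in W_n}$, with
$T_xT_y=T_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$. Writing $T_0=T_t$ and
$T_i=T_{s_i}$, we have
\[ (T_0-V)(T_0+V^{-1})=0,\qquad (T_i-v)(T_i+v^{-1})=0\quad(i\geq1). \]
We denote by $H$ and $H_{l,n-l}$ the subalgebras corresponding to $\Sym_n$
and $\Sym_{l,n-l}$.

The bar involution is the ring automorphism of $\cH_n$ given by
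$\overline{\gamma}=\gamma^{-1}$ for $\gamma\in\Gamma$ and
$\overline{T_w}=T_{w^{-1}}^{-1}$. It preserves $H$, and $\overline{T_w}-T_w$
is a combination of the $T_y$ with $y<w$ in the Bruhat order. The
Kazhdan--Lusztig basis element $C_w$ is the unique bar-invariant element of
$T_w+\sum_{y<w}A_<T_y$; see \cite[Prop.~2]{Lu83}. If $w$ lies in a standard
parabolic subgroup, then $C_w$ may be computed in that subgroup. In
particular, its coefficients lie in $\Z[v^{-1}]$ when $w\in\Sym_n$.
\end{what}

\begin{what}{\bf Cells.}
The preorder $\leq_L$ is generated by the relations $y\leq_Lw$ whenever $C_y$
occurs in $hC_w$ for some $h\in\cH_n$. So the span of $\{C_w\mid w\in X\}$ is
a left ideal if and only if $X$ is closed downwards for $\leq_L$. The classes
of the associated equivalence relation $\sim_L$ are the left cells. The
module $\cV_\fC$ of a left cell $\fC$ has basis $(C_w)_{w\in\fC}$, and
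$\cH_n$ acts by left multiplication, the terms outside $\fC$ being
discarded. The corresponding relations in the Coxeter group $\Sym_{l,n-l}$
are denoted by $\leq_{L,l}$ and $\sim_{L,l}$.

For an $A$-module $M$ we put $\widehat M=\C\otimes_AM$, where every element
of $\Gamma$ is sent to $1$. Thus $\widehat{\cH}_n=\C W_n$. We write
$\chi_\nu$ for the irreducible character of $\Sym_m$ labelled by a partition
$\nu$, with $\chi_{(m)}$ trivial, and $\nu^*$ for the conjugate partition.
\end{what}

\begin{thm}[Kazhdan--Lusztig {\cite[Theorem~1.4 and \S5]{KL}}; see also
\cite{Ar} and {\cite[\S6.5]{BB}}]\label{typeA}
The left cells of $\Sym_m$ are the fibres of $Q$. If the tableau of a left
cell $\fC$ has shape $\nu$, then $\widehat{\cV}_\fC$ has character
$\chi_{\nu^*}$.
\end{thm}

The Kazhdan--Lusztig basis of a direct product consists of the products of
the basis elements of the factors. Hence, in $\Sym_{l,n-l}$, we have
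$\sigma\sim_{L,l}\tau$ if and only if $Q(\sigma)=Q(\tau)$, and the cell
modules are outer tensor products of those of $\Sym_l$ and $\Sym_{n-l}$.

\begin{what}{\bf Bar-stable submodules.}
Write $y\lhd w$ if $(\ell_t(y),\ell(y))$ is lexicographically smaller than
$(\ell_t(w),\ell(w))$. By the subword property, $y<w$ implies $y\lhd w$.
\end{what}

\begin{lem}\label{based}
Let $(G_w)_{w\in W_n}$ be elements of $\cH_n$ such that
\begin{equation}\label{tri}
G_w\in T_w+\sum_{y\lhd w}A_<T_y .
\end{equation}
If $X\subseteq W_n$ and $M=\sum_{w\in X}AG_w$ is stable under the bar
involution, then $M=\sum_{w\in X}AC_w$.
\end{lem}

\begin{proof}
The elements $C_w$ also satisfy \eqref{tri}. So $(G_w)$ is a basis, and
$G_w=C_w+\sum_{y\lhd w}p_{y,w}C_y$ with $p_{y,w}\in A_<$. We show by
induction on $\lhd$ that $p_{y,w}=0$ if $w\in X$ and $y\notin X$. The element
\[ G_w-\overline{G_w}=\sum_{y\lhd w}(p_{y,w}-\overline{p_{y,w}})\,C_y \]
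lies in $M$ and in the span of the $G_z$ with $z\lhd w$. It is therefore a
combination of the $G_z$ with $z\in X$ and $z\lhd w$, and so, by induction,
of the $C_y$ with $y\in X$. For $y\notin X$ we get
$p_{y,w}=\overline{p_{y,w}}$, which forces $p_{y,w}=0$. Thus $(G_w)_{w\in X}$
and $(C_w)_{w\in X}$ are related by a unitriangular matrix.
\end{proof}

\section{Left ideals in the asymptotic case}\label{asym}

We now take the parameters of \cite[\S6]{BI}.

\medskip
\begin{quotation}
{\bf Hypothesis (H).} {\em The group $\Gamma$ is free abelian on $V$ and $v$,
and is ordered lexicographically, so that $V>v^j$ for all $j\in\Z$.}
\end{quotation}
\medskip

\noindent It will be used only in the last sentence of the proof of
Proposition~\ref{triang}.

\begin{what}{\bf The elements $u_l$.}
The Jucys--Murphy elements are
\[ L_i=T_{t_i}=T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1}\qquad(1\leq i\leq n). \]
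By \eqref{tJ}, they commute with each other and $\prod_{i\in J}L_i=T_{t_J}$.
We set
\[ u_l=(L_1+V^{-1})\cdots(L_l+V^{-1})\qquad(0\leq l\leq n), \]
so that $u_0=1$, and we put $u_{n+1}=0$. Parts (a) and (b) of the next lemma
are familiar from \cite{DJ} and \cite{DJM}.
\end{what}

\begin{lem}\label{ul}
Let $0\leq l\leq n$. Then:
\begin{itemize}
\item[(a)] $u_l$ commutes with every element of $H_{l,n-l}$.
\item[(b)] $T_0Hu_l\subseteq Hu_l+Hu_{l+1}H$.
\item[(c)] $\overline{u_l}\in Hu_l$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If a generator $s$ commutes with $w$, then $T_s$ commutes with $T_w$. So,
for $j\geq1$, the element $T_j$ commutes with $L_jL_{j+1}$ and with $L_i$ for
$i\neq j,j+1$. Since $L_{j+1}=T_jL_jT_j$, we also have
\[ T_j(L_j+L_{j+1})=T_jL_j+L_jT_j+(v-v^{-1})L_{j+1}=(L_j+L_{j+1})T_j. \]
Hence $T_j$ commutes with $u_l$ for $j\neq l$.

Let $H'$ be the subalgebra generated by $T_1,\dots,T_{l-1}$. If $l\geq1$,
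then $T_0u_l=Vu_l$, because $u_l$ begins with the factor $T_0+V^{-1}$. So (a)
gives
\begin{equation}\label{scalar}
T_0hu_l=Vhu_l\qquad(l\geq1,\ h\in H').
\end{equation}

(b) As a left module over the subalgebra generated by $T_2,\dots,T_{n-1}$,
which commutes with $T_0$, the algebra $H$ is generated by the products
$T_1\cdots T_i$ with $0\leq i<n$. So it suffices to consider
$T_0T_1\cdots T_iu_l$. If $i<l$, we apply \eqref{scalar}. If $i\geq l$, we use
$T_0T_1\cdots T_l=T_1^{-1}\cdots T_l^{-1}L_{l+1}$ and (a) to obtain
\[ T_0T_1\cdots T_iu_l
=T_1^{-1}\cdots T_l^{-1}\,(u_{l+1}-V^{-1}u_l)\,T_{l+1}\cdots T_i
\in Hu_{l+1}H+Hu_l. \]

(c) We have $\overline{L_i+V^{-1}}=L_i^{-1}+V=VL_i^{-1}(L_i+V^{-1})$, so
\[ \overline{u_l}=V^lL_1^{-1}\cdots L_l^{-1}u_l. \]
The elements $L_1^{-1},\dots,L_l^{-1}$ lie in the subalgebra generated by
$T_0,\dots,T_{l-1}$, and this subalgebra stabilizes $H'u_l$ by
\eqref{scalar}.
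\end{proof}

\begin{what}{\bf A triangular basis.}
For $w=aa_l\sigma b^{-1}$ as in Lemma~\ref{normal}, define
\[ G_w=T_a\,u_l\,T_{\sigma_l}^{-1}\,C_\sigma\,T_{b^{-1}}. \]
\end{what}

\begin{prop}\label{triang}
The elements $G_w$ satisfy \eqref{tri}.
\end{prop}

\begin{proof}
Expand $u_l=\sum_JV^{|J|-l}T_{t_J}$, where $J$ runs over the subsets of
$\{1,\dots,l\}$. By \eqref{wl} and Lemma~\ref{normal}, the contribution of
$J=\{1,\dots,l\}$ to $G_w$ is
\[ T_aT_{a_l}C_\sigma T_{b^{-1}}\in
T_w+\sum_{\tau<\sigma}A_<T_{aa_l\tau b^{-1}}, \]
and $aa_l\tau b^{-1}\lhd w$ for $\tau<\sigma$. Any other $J$ contributes
$V^{|J|-l}$ times a $\Z[v,v^{-1}]$-combination of elements $T_y$ with
$y\in\Sym_nt_J\Sym_n$. For these $y$ we have $\ell_t(y)=|J|<l$, so $y\lhd w$.
Finally, $V^{|J|-l}\,\Z[v,v^{-1}]\subseteq A_<$ by (H).
\end{proof}

\begin{what}{\bf The ideals $M_w$.}
We define a preorder on $W_n$ as follows. If $\ell_t(w)=l$, then
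$y\preccurlyeq w$ means that one of the following holds:
\begin{itemize}
\item[(i)] $\ell_t(y)>l$;
\item[(ii)] $\ell_t(y)=l$ and $\ell(b_y)<\ell(b_w)$;
\item[(iii)] $\ell_t(y)=l$, $b_y=b_w$ and $\sigma_y\leq_{L,l}\sigma_w$.
\end{itemize}
Let $M_w=\sum_{y\preccurlyeq w}AG_y$.
\end{what}

\begin{thm}\label{ideal}
The module $M_w$ is a left ideal of $\cH_n$, and
$M_w=\sum_{y\preccurlyeq w}AC_y$. In particular, $y\leq_Lw$ implies
$y\preccurlyeq w$.
\end{thm}

\begin{proof}
Put $l=\ell_t(w)$ and $b=b_w$, and let $I$ be the left ideal of $H_{l,n-l}$
spanned by the $C_\tau$ with $\tau\leq_{L,l}\sigma_w$. We claim that
\begin{equation}\label{Mw}
M_w=\sum_{k>l}Hu_kH\;+\sum_{x\in\Sym_n,\ \ell(x)<\ell(b)}Hu_lT_x
\;+\;Hu_lI\,T_{b^{-1}}.
\end{equation}
Indeed, $H=\sum_{a\in Y_{l,n-l}}T_aH_{l,n-l}$. So, by Lemma~\ref{ul}(a), every
left ideal $I_1$ of $H_{l,n-l}$ satisfies
\[ Hu_lI_1=\sum_{a\in Y_{l,n-l}}T_au_lI_1
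=\sum_{a\in Y_{l,n-l}}T_au_lT_{\sigma_l}^{-1}I_1. \]
Taking $I_1=I$, we see that the last term of \eqref{Mw} is spanned by the
$G_y$ with $y$ as in (iii). Next, write $x\in\Sym_n$ as $\tau c^{-1}$ with
$\tau\in\Sym_{l,n-l}$ and $c\in Y_{l,n-l}$, so that $\ell(c)\leq\ell(x)$.
Taking $I_1=H_{l,n-l}$, we see that $Hu_lT_x=Hu_lH_{l,n-l}T_{c^{-1}}$ is
spanned by the $G_y$ with $\ell_t(y)=l$ and $b_y=c$. So the middle term of
\eqref{Mw} corresponds to (ii). The same statement with $k$ in place of $l$
shows that the first term corresponds to (i). This proves the claim.

Thus $M_w$ is a sum of modules $Hu_kh$ with $k\geq l$ and $h\in H$. Each of
them is stable under $H$, and Lemma~\ref{ul}(b) gives
$T_0Hu_kh\subseteq Hu_kh+Hu_{k+1}H\subseteq M_w$. So $M_w$ is a left ideal.

By Lemma~\ref{ul}(c), the bar involution sends $Hu_kh$ into
$Hu_k\overline h$. It therefore preserves each of the first two terms of
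\eqref{Mw}. It sends the last term into $Hu_lI\,\overline{T_{b^{-1}}}$, which
lies in the sum of the last two terms because $Hu_lI\subseteq Hu_l$. So $M_w$
is bar-stable, and Lemma~\ref{based} applies by Proposition~\ref{triang}.
\end{proof}

\section{The main theorem and its consequences}\label{main}

\begin{what}{\bf The quotients at $v=V=1$.}
Fix $w\in W_n$, put $l=\ell_t(w)$, and let
$\fC=\{y\mid y\preccurlyeq w\preccurlyeq y\}$. Let $M_w^-$ be the sum of the
left ideals $M_y$ with $y\preccurlyeq w$ and $y\notin\fC$. By
Theorem~\ref{ideal}, the $\cH_n$-module $E=M_w/M_w^-$ is free over $A$, and
both $(G_y)_{y\in\fC}$ and $(C_y)_{y\in\fC}$ give bases of it.

Let $N_n=\langle t_1,\dots,t_n\rangle$, and let $\theta_l$ be the character of
$N_n$ with $\theta_l(t_i)=1$ for $i\leq l$ and $\theta_l(t_i)=-1$ for $i>l$.
Its stabilizer in $\Sym_n$ is $\Sym_{l,n-l}$.
\end{what}

\begin{prop}\label{irred}
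The $\C W_n$-module $\widehat E$ is irreducible. It is induced from the module
for $N_n\Sym_{l,n-l}$ on which $N_n$ acts by $\theta_l$ and $\Sym_{l,n-l}$ acts
by the specialized left cell representation of $\sigma_w$.
\end{prop}

\begin{proof}
Let $I$ and $b$ be as in \eqref{Mw}, and let $I^-\subset I$ be spanned by the
$C_\tau\in I$ with $\tau\not\sim_{L,l}\sigma_w$. Then $I/I^-$ is the left cell
module of $\sigma_w$. By Lemma~\ref{ul}(a), the map
\[ \phi\colon I\longrightarrow E,\qquad h\longmapsto u_lhT_{b^{-1}}+M_w^- \]
is $H_{l,n-l}$-linear. The image of $G_{aa_l\tau b^{-1}}$ in $E$ is
$T_a\phi(T_{\sigma_l}^{-1}C_\tau)$, and left multiplication by
$T_{\sigma_l}^{-1}$ is bijective on $I$ and on $I^-$. Hence $\phi$ identifies
$I/I^-$ with $\phi(I)$, and $E=\bigoplus_{a\in Y_{l,n-l}}T_a\phi(I)$.
Specializing, we get
\[ \widehat E=\bigoplus_{a\in Y_{l,n-l}}aU, \]
where $U\cong\widehat{I/I^-}$ is an irreducible $\C\Sym_{l,n-l}$-module by
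Theorem~\ref{typeA}.

The elements of $U$ are represented by elements $\hat u_lg$ of $\C W_n$, where
$\hat u_l=(1+t_1)\cdots(1+t_l)$ and $g\in\C\Sym_n$. If $i\leq l$, then
$t_i\hat u_l=\hat u_l$. If $i>l$, then $(1+t_i)\hat u_l$ is conjugate under
$\Sym_n$ to $\hat u_{l+1}$. Since $Hu_{l+1}H\subseteq M_w^-$, it follows that
$1+t_i$ annihilates $U$. So $N_n$ acts on $U$ by $\theta_l$, and $\widehat E$
is induced from $U$.

The spaces $aU$ are eigenspaces of $N_n$ for pairwise distinct characters. A
non-zero submodule of $\widehat E$ meets one of them, hence meets $U$, hence
contains $U$, and so equals $\widehat E$.
\end{proof}

\begin{what}{\bf The left cells.}
We can now prove \cite[Theorem~7.7]{BI}. There, the last condition in (2) is
stated in terms of Knuth moves. For elements of $\Sym_n$ the two formulations
agree, by Knuth's classical theorem \cite[\S5.1.4]{Kn}.
\end{what}

\begin{thm}[Bonnaf\'e--Iancu]\label{mainthm}
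For $x,y\in W_n$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $B_n(x)=B_n(y)$;
\item[(2)] $\ell_t(x)=\ell_t(y)$, $b_x=b_y$ and $Q(\sigma_x)=Q(\sigma_y)$;
\item[(3)] $x\sim_Ly$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition~\ref{comb}. By
Theorem~\ref{typeA}, condition (2) says that
$x\preccurlyeq y\preccurlyeq x$. So (3) implies (2) by Theorem~\ref{ideal}.

Conversely, assume (2), and form $\fC$ and $E$ for $w=y$. The $C_z$ with
$z\leq_Ly$ span a left ideal contained in $M_y$. So the basis vectors $C_z$
with $z\in\fC$ and $z\leq_Ly$ span a non-zero submodule of $\widehat E$. By
Proposition~\ref{irred} this is all of $\widehat E$. Since $x\in\fC$, we get
$x\leq_Ly$. By symmetry, $x\sim_Ly$.
\end{proof}

\begin{what}{\bf The left cell representations.}
Let $K$ be the field of fractions of $A$. For a bipartition $(\alpha,\beta)$ of
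$n$ with $|\alpha|=l$, let $\chi_{\alpha,\beta}$ be the character of $W_n$
induced from the representation of $N_n\Sym_{l,n-l}$ in which $N_n$ acts by
$\theta_l$ and $\Sym_{l,n-l}$ has character $\chi_\alpha\boxtimes\chi_\beta$.
The next statement recovers \cite[Propositions~7.9 and~7.11]{BI}.
\end{what}

\begin{prop}\label{chars}
Let $\fC$ be a left cell whose tableaux $B_n^+$ and $B_n^-$ have shapes
$\lambda$ and $\mu$. Then $\widehat\cV_\fC$ is irreducible with character
$\chi_{\mu,\lambda^*}$, and $K\otimes_A\cV_\fC$ is absolutely irreducible.
Every irreducible module for $\C W_n$ or for $K\otimes_A\cH_n$ arises in this
way.
\end{prop}

\begin{proof}
Let $w\in\fC$. By Theorem~\ref{mainthm}, $\cV_\fC$ is the module $E$ above. By
Proposition~\ref{comb}, $Q'(\sigma_w)$ has shape $\mu^*$ and $Q''(\sigma_w)$
has shape $\lambda$. So the first assertion follows from Theorem~\ref{typeA}
and Proposition~\ref{irred}.

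By Burnside's theorem, there are $|\fC|^2$ elements $x\in W_n$ whose matrices
on $\widehat\cV_\fC$ are linearly independent. A determinant with a non-zero
specialization is non-zero, so the corresponding $T_x$ span the endomorphism
algebra of $K\otimes_A\cV_\fC$. This gives the second assertion. The last one
holds because the regular module has a filtration whose quotients are the
cell modules.
\end{proof}

\begin{what}{\bf Numerical parameters.}
The proof is now complete under (H). Since only finitely many Laurent
polynomials in $v$ occur in the proof of Proposition~\ref{triang}, it also
applies as it stands when $V=v^c$ with $c$ large. One further computation
gives the explicit bound of Bonnaf\'e \cite[\S5]{Bo}.
\end{what}

\begin{prop}\label{bound}
Proposition~\ref{triang} holds for any totally ordered $\Gamma$ in which
$v>1$ and $V>v^{n-1}$. Hence so do Theorem~\ref{mainthm} and
Proposition~\ref{chars}.
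\end{prop}

\begin{proof}
We only have to show that the coefficients of $G_w-T_w$ lie in $A_<$. Since
$C_\sigma T_{b^{-1}}\in T_{\sigma b^{-1}}+\sum_{x\in\Sym_n}A_<T_x$, it suffices
to prove that
\begin{equation}\label{estimate}
T_au_lT_{\sigma_l}^{-1}T_x\in T_{aa_lx}+\sum_{y\in W_n}A_<T_y
\qquad(a\in Y_{l,n-l},\ x\in\Sym_n).
\end{equation}
For $1\leq j\leq l$, put
\[ F_j=(T_{a(j)-1}\cdots T_{j+1}T_j)\,(L_j+V^{-1})\,
(T_{j-1}^{-1}\cdots T_1^{-1}). \]
As $j$ runs from $1$ to $l$, the first brackets multiply to $T_a$, the second
to $u_l$ and the third to $T_{\sigma_l}^{-1}$. The first two brackets of $F_j$
commute with $T_0,\dots,T_{j-2}$, hence with the last two brackets of $F_k$
for $k<j$. Therefore $T_au_lT_{\sigma_l}^{-1}=F_1\cdots F_l$. Writing $i=a(j)$
and $r_i=s_{i-1}\cdots s_1t$, we have
\[ F_j=T_{r_i}+V^{-1}\,T_{i-1}\cdots T_j\,T_{j-1}^{-1}\cdots T_1^{-1}. \]

Let $D_i$ be the set of elements whose word contains none of $-1,\dots,-i$, so
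that $\Sym_n=D_n\subseteq\dots\subseteq D_0=W_n$. Let $y\in D_i$. The element
$r_i$ replaces the letters $1,2,\dots,i$ by $-i,1,\dots,i-1$ and fixes the
other letters of $y$, so it preserves their relative order. Hence
$r_iy\in D_{i-1}$, and $T_{r_i}T_y=T_{r_iy}$ by \eqref{length}. On the other
hand, for $1\leq m<i$, left multiplication by $T_m^{\pm1}$ preserves the span
of $\{T_z\mid z\in D_i\}$, and its matrix entries lie in
$\{0,1,\pm(v-v^{-1})\}$. The second term of $F_j$ has $i-1$ such factors, and
$V^{-1}v^{i-1}<1$. Thus
\[ F_jT_y\in T_{r_iy}+\sum_{z\in D_i}A_<T_z\qquad(i=a(j),\ y\in D_i). \]
Since $D_{a(j)-1}\subseteq D_{a(j-1)}$, we may apply this to $F_l,\dots,F_1$ in
turn, starting from $T_x$. The leading term is indexed by
$r_{a(1)}\cdots r_{a(l)}x$. The word of $r_{a(1)}\cdots r_{a(l)}$ is
increasing, with negative letters $-a(l),\dots,-a(1)$, so this product is
$aa_l$. This proves \eqref{estimate}.
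\end{proof}

\begin{exmp}
For $n=2$ we have
\[ G_{s_1ts_1}=T_1(T_0+V^{-1})T_1
=T_{s_1ts_1}+V^{-1}(v-v^{-1})T_{s_1}+V^{-1}. \]
This element satisfies \eqref{tri} exactly when $V>v$.
\end{exmp}

\begin{what}{\bf Final remark.}
Theorem~\ref{ideal} contains the implication
\[ y\leq_Lw\quad\Longrightarrow\quad\ell_t(y)\geq\ell_t(w), \]
which is \cite[Corollary~6.7]{BI} and is the purpose of the two polynomial
theorems of that paper. Here it expresses the fact that
$\sum_{k\geq l}Hu_kH$ is a bar-stable left ideal.
\end{what}

\begin{thebibliography}{99}

\bibitem{Ar} S.~Ariki, Robinson--Schensted correspondence and left cells, in:
{\em Combinatorial methods in representation theory (Kyoto, 1998)}, Adv. Stud.
Pure Math. {\bf 28}, Kinokuniya, Tokyo, 2000, 1--20.

\bibitem{AK} S.~Ariki and K.~Koike, A Hecke algebra of
$(\Z/r\Z)\wr\Sym_n$ and construction of its irreducible representations,
{\em Adv. Math.} {\bf 106} (1994), 216--243.

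\bibitem{BB} A.~Bj\"orner and F.~Brenti, {\em Combinatorics of Coxeter
groups}, Graduate Texts in Math. {\bf 231}, Springer, 2005.

\bibitem{Bo} C.~Bonnaf\'e, Two-sided cells in type $B$ (asymptotic case),
{\em J. Algebra} {\bf 304} (2006), 216--236.

\bibitem{BI} C.~Bonnaf\'e and L.~Iancu, Left cells in type $B_n$ with unequal
parameters, {\em Represent. Theory} {\bf 7} (2003), 587--609.

\bibitem{DJ} R.~Dipper and G.~James, Representations of Hecke algebras of type
$B_n$, {\em J. Algebra} {\bf 146} (1992), 454--481.

\bibitem{DJM} R.~Dipper, G.~James and E.~Murphy, Hecke algebras of type $B_n$
at roots of unity, {\em Proc. London Math. Soc.} (3) {\bf 70} (1995),
505--528.

\bibitem{Ge03} M.~Geck, On the induction of Kazhdan--Lusztig cells,
{\em Bull. London Math. Soc.} {\bf 35} (2003), 608--614.

\bibitem{Ge06} M.~Geck, Relative Kazhdan--Lusztig cells, {\em Represent.
Theory} {\bf 10} (2006), 481--524.

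\bibitem{GI} M.~Geck and L.~Iancu, Lusztig's $a$-function in type $B_n$ in the
asymptotic case, {\em Nagoya Math. J.} {\bf 182} (2006), 199--240.

\bibitem{Gu} J.~Guilhot, Generalized induction of Kazhdan--Lusztig cells,
{\em Ann. Inst. Fourier} {\bf 59} (2009), 1385--1412.

\bibitem{Ho} E.~Howse, Vogan classes in type $B_n$, {\em Algebr. Comb.}
{\bf 2} (2019), 1033--1057.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, Representations of Coxeter groups and
Hecke algebras, {\em Invent. Math.} {\bf 53} (1979), 165--184.

\bibitem{Kn} D.~E.~Knuth, {\em The art of computer programming, Vol.~3:
Sorting and searching}, 2nd ed., Addison--Wesley, 1998.

\bibitem{Lu83} G.~Lusztig, Left cells in Weyl groups, in: {\em Lie group
representations I}, Lecture Notes in Math. {\bf 1024}, Springer, 1983,
99--111.

\end{thebibliography}

\end{document}
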